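# Complexity of submodular width

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Submodular width is the hypergraph invariant that governs the fixed-parameter tractability of conjunctive queries and constraint satisfaction. It is the value of a contest in which one side chooses a polymatroid and the other replies with a tree decomposition.

Much is known about algorithms whose running time depends on this width, but the complexity of finding the width itself has remained open. The standard method solves up to doubly exponentially many linear programs. It has been asked whether exponential time suffices, as it does for generalised and fractional hypertree width.

We show that deciding whether the submodular width exceeds a given threshold is NEXP-complete, even for graphs. For hypergraphs it is NEXP-complete for every fixed rational threshold greater than 2. An exponential-time algorithm therefore exists if and only if EXP = NEXP. The proof adapts Ianovski's encoding of computation tables in Boolean games: the polymatroid stores the table, and the tree decomposition chooses where to inspect it.

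# 1 INTRODUCTION

*I could be bounded in a nutshell, and count myself a king of infinite space.*

— Shakespeare, Hamlet

A width parameter is usually the cost of the best decomposition of a graph. However hard that decomposition is to find, there are only exponentially many candidates to try.

Submodular width, introduced by Marx [13], is different. An adversary first chooses how the cost of a set of vertices is measured, and the decomposition is chosen afterwards. The adversary's move is a function on all sets of vertices, so it has exponentially many coordinates. The definition constrains very few of them directly.

Ianovski [10] met the same situation in Boolean games, where a mixed strategy has exponentially many coordinates. He showed that they can be made to store the computation table of a nondeterministic exponential-time machine, with an opponent who inspects one small piece of the table at a time. We carry that idea over to submodular width.

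### 1.0.1 *Contribution*

We prove that deciding whether the submodular width exceeds a threshold is NEXP-complete in each of two cases:

- The input is a graph, and the threshold is part of the input (Theorem 5.1.1).
- The input is a hypergraph, and the threshold is any fixed rational number greater than 2 (Theorem 6.1.1).

Unless EXP = NEXP, this gives a negative answer to the question of Moll, Tazari and Thurley [14] on exponential-time algorithms for submodular width. Without any assumption, it shows that the problem is in neither NP nor coNP, and that the width has no fully polynomial approximation scheme.

## 1.1 THE STRUCTURE OF THE WORK

Chapter 2 gives the definitions and discusses earlier work. Chapter 3 contains a gadget and the upper bound. Chapter 4 stores a computation table in a polymatroid, subject to a list of simple tests. Chapter 5 builds a graph whose tree decompositions carry out those tests, and Chapter 6 brings the threshold down to a constant. Chapter 7 concludes.

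# 2 PRELIMINARIES

*"When I use a word," Humpty Dumpty said, in rather a scornful tone, "it means just what I choose it to mean."*

— Lewis Carroll, Through the Looking-Glass

## 2.1 FRAMEWORK

We write $S+a$ and $S-a$ for adding and removing an element, and $[\,\cdot\,]$ for the indicator of a statement. In a reduction, *polynomially bounded* refers to the size of the original instance.

**Definition 2.1.1.** Let $h$ be a real function on the subsets of a finite set. For distinct $a,b\notin S$, the *slack* of $h$ on the *square* $(S,a,b)$ is
$$\Delta_{ab}h(S)=h(S+a)+h(S+b)-h(S)-h(S+a+b).$$
The function is *submodular* if every slack is non-negative, and *affine* if every slack is zero. A *polymatroid* is a monotone submodular function with $h(\emptyset)=0$. If $h$ is a polymatroid, so is $h(\,\cdot\mid Z)=h(\,\cdot\cup Z)-h(Z)$. ■

**Definition 2.1.2.** Let $H$ be a hypergraph in which every vertex lies in an edge. A *tree decomposition* of $H$ is a tree whose nodes carry sets of vertices, called *bags*. Every edge must lie in some bag, and the nodes containing any given vertex must form a subtree.

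The *$h$-width* of $H$ is the minimum, over tree decompositions, of the largest value of $h$ on a bag. A polymatroid $h$ on the vertices is *edge-dominated* if $h(e)\le1$ for every edge $e$. The *submodular width* $\operatorname{subw}(H)$ is the maximum $h$-width over edge-dominated polymatroids. ■

The maximum is attained, by compactness. A *clique* is a set of vertices any two of which share an edge. We use the following standard fact freely.

**Fact 2.1.3.** *In a tree decomposition, the nodes whose bags contain a given clique form a non-empty subtree.*

Our subject is the following problem.

| SubWidth | |
|---|---|
| Input: | A hypergraph $H$ and a rational number $k$. |
| Output: | YES if $\operatorname{subw}(H)>k$, NO otherwise. |

## 2.2 THE WORK OF OTHERS

### 2.2.1 *Widths and their computation*

Marx [13] showed that, under the exponential time hypothesis, constraint satisfaction on a recursively enumerable class of hypergraphs is fixed-parameter tractable exactly when the class has bounded submodular width. Abo Khamis, Ngo and Suciu [3] made the width the exponent of a query evaluation algorithm. Recent work studies its structure (Lanzinger [11]) and separates it from related widths of graphs (Lanzinger, Merkl and Suciu [12]; Bringmann and Gorbachev [7]).

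To compute the width, one selects a bag from every tree decomposition, solves a linear program of exponential size, and maximises over all selections [1, 2, 3]. This takes doubly exponential time. By contrast, Moll, Tazari and Thurley [14] compute generalised and fractional hypertree width in single exponential time, and ask whether their algorithms extend to submodular width. Deciding whether either of those two widths is at most 2 is NP-complete (Fischl, Gottlob and Pichler [9]).

NP-hardness of SubWidth is easy to see. Replacing every vertex of a graph $G$ by two adjacent twins gives a graph of submodular width $\operatorname{tw}(G)+1$, and treewidth is NP-hard [4]. We know of no stronger lower bound in the literature.

### 2.2.2 *Borrowed ideas*

The plan of our reduction comes from Theorem 4.2.1 of Ianovski [10]. There a table and a small window of it are described separately. A formula *Agree* makes the descriptions coincide when their addresses do, and a formula *Require* checks the window. We keep both the device and its names. Our Lemma 3.1.1 is the polymatroid form of his Lemma 3.2.1, where cyclic intervals produce rational payoffs in a game that offers only 0 and 1. Its proof is that of Shearer's inequality [8].

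Unknown functions that depend on prescribed subsets of the variables go back to Peterson and Reif [15]. Submodular functions with prescribed values are studied by Seshadhri and Vondrák [16] and by Bhaskar and Kumar [6], who reason with squares as we do. The two-clique graph of Chapter 5 is modelled on the NP-hardness proof for treewidth by Arnborg, Corneil and Proskurowski [4].

# 3 AUXILIARY RESULTS

*Give us the tools, and we will finish the job.*

— Winston Churchill

## 3.1 CAPACITIES OF ANY VALUE

Every edge imposes the same bound on a polymatroid. To obtain a smaller bound on a set, we let padding use up part of the allowance. A *cyclic interval* of length $l$ in $Z=\mathbb Z/z\mathbb Z$ is a set $\{i,i+1,\dots,i+l-1\}$.

**Lemma 3.1.1.** *Let $h$ be a polymatroid whose ground set contains $S$ and $Z$, and let $1\le l\le z$. If $h(S\cup I)\le c$ for every cyclic interval $I$ of length $l$, then*
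$$h(S\mid Z)\le c-\tfrac lz\,h(Z).$$

*Proof.* Put $\delta_i=h(\{i\}\mid\{0,\dots,i-1\})$ for $0\le i<z$. These numbers sum to $h(Z)$, and submodularity gives $h(I)\ge\sum_{i\in I}\delta_i$. Hence
$$h(S\mid Z)\le h(S\mid I)\le c-\sum_{i\in I}\delta_i.$$
Average over the $z$ starting points of $I$. Each $i$ is covered $l$ times. Q.E.D.

## 3.2 AN UPPER BOUND

**Proposition 3.2.1.** SubWidth *is in* NEXP.

*Proof.* Let $H$ have $\nu$ vertices. Guess a family $\mathcal B$ of sets of vertices, and check that every tree decomposition has a bag in $\mathcal B$. It suffices to check decompositions with at most $\nu$ nodes, since we may repeatedly merge a bag into a neighbour that contains it. There are $2^{O(\nu^2)}$ of these.

Next, maximise $\min_{B\in\mathcal B}h(B)$ over edge-dominated polymatroids. This is a linear program of exponential size. Accept if the optimum exceeds $k$.

Acceptance implies $\operatorname{subw}(H)>k$. Conversely, if $h$ witnesses $\operatorname{subw}(H)>k$, then $\mathcal B=\{B:h(B)>k\}$ is an accepting guess. Q.E.D.

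# 4 LAYING THE TABLE

*Yea, from the table of my memory I'll wipe away all trivial fond records.*

— Shakespeare, Hamlet

There are no graphs in this chapter. Its purpose is to reach Theorem 4.4.2, which says that it is NEXP-hard to decide whether a polymatroid can pass certain tests.

## 4.1 A CANONICAL PROBLEM

We start from the Cook–Levin encoding of an exponential computation. The function $y$ below holds the computation table, and the circuit examines three of its bits at a time.

| OracleSat | |
|---|---|
| Input: | A Boolean circuit $\Pi(r,p_1,p_2,p_3,c_1,c_2,c_3)$, where $r$ is a bit string, $p_i\in\{0,1\}^n$ and $c_i\in\{0,1\}$. |
| Output: | YES if some $y:\{0,1\}^n\to\{0,1\}$ satisfies $\Pi(r,p_1,p_2,p_3,y(p_1),y(p_2),y(p_3))=1$ for all $r,p_1,p_2,p_3$, NO otherwise. |

**Fact 4.1.1** (Babai, Fortnow and Lund [5]). OracleSat *is* NEXP-*complete.*

We call a YES instance *satisfiable*. We assume that $n\ge1$, that gates have at most two inputs, and that the output is a gate. Throughout, put $\kappa=n(n-1)$.

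## 4.2 SYSTEMS OF TABLES

**Definition 4.2.1.** A *table system* over a finite set $X$ consists of unknown functions $t_j:2^X\to\mathbb R$ for $j\in J$, called *tables*, and a list of conditions of three kinds.

- *Scope:* for given $j$ and $x$, $t_j(K+x)=t_j(K)$ for all $K\subseteq X-x$.
- *Entry:* for given $j$, $K$ and an integer $c$, $t_j(K)=c$. There is at most one such condition for each pair $(j,K)$.
- *Inequality:* for given $j_1,\dots,j_4$, $t_{j_1}(K)+t_{j_2}(K)\ge t_{j_3}(K)+t_{j_4}(K)$ for all $K$.

An *$\varepsilon$-solution* satisfies every condition up to additive error $\varepsilon$. ■

**Lemma 4.2.2.** *From $\Pi$ we can construct, in polynomial time, a table system with two distinguished tables $t_+$ and $t_-$, a positive integer $B$ bounding the absolute values of its entries, and a rational $\varepsilon_0\in(0,1)$. The numbers $B$ and $1/\varepsilon_0$ are polynomially bounded, and the following hold.*

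1. *If $\Pi$ is satisfiable, there is a solution in submodular functions with values in $[-B,B]$ such that*
$$t_+(K)\ge1-\kappa\quad\text{or}\quad t_-(K)\ge-\kappa\qquad\text{for every }K\text{ of size }n.\tag{1}$$
2. *Otherwise, no $\varepsilon_0$-solution satisfies (1) up to error $\varepsilon_0$.*

*Proof.* Let $X$ contain a block $X_i$ of $n$ elements for each address $p_i$, an element for each bit of $r$, and an element for each gate. We read $K\subseteq X$ as a truth assignment, so it determines three addresses $p_i(K)$.

For $I\subseteq X$, put $\pi_I(K)=|K\cap I|(|K\cap I|-1)$. The slack of $-\pi_I$ is 2 if $a,b\in I$ and 0 otherwise. Consequently:

$(*)$ If $\lambda$ depends only on $K\cap I$ and takes its values in $\{0,1\}$ or in $\{-1,0\}$, then $\lambda-\pi_I$ is submodular.

Introduce tables $t_1,t_2,t_3$, with scope conditions saying that $t_i$ depends only on $K\cap X_i$. Abbreviate $Y_i=t_i+\pi_{X_i}$. For $c\in\{0,1\}^3$, let $\mathrm{err}_c(K)$ be the bit of the output gate plus the number of gates whose bit is inconsistent with their inputs, when the last three inputs of $\Pi$ are set to $c$. We wish to impose the following for all $K$, all $c$, and $i=2,3$:
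$$\begin{aligned}
\textit{Agree}:\quad&\pm(Y_i-Y_1)\le\text{the Hamming distance between }p_i(K)\text{ and }p_1(K),\\
\textit{Require}:\quad&\sum_{l:\,c_l=0}Y_l+\sum_{l:\,c_l=1}(1-Y_l)+\mathrm{err}_c\ge1,\\
\textit{Read}:\quad&t_+=Y_1-\pi_X,\qquad t_-=-Y_1-\pi_X.
\end{aligned}$$

Call a function *local* if it is $\{0,1\}$-valued and depends on at most three elements. The Hamming distances, the constant 1, and the functions $\mathrm{err}_c$ and $\pi_I$ are sums of polynomially many local functions. A local function $\lambda$ depending on $I$ is the difference of the submodular functions $\lambda-\pi_I$ and $-\pi_I$. Give each of these a table, fixed by scope conditions and at most eight entries. Fix a zero table $t_0$ in the same way.

Treat each equation as two inequalities, substitute, and move negative terms across. Every requirement now compares two sums of polynomially many tables. Introduce a table for each partial sum, expressing $t'+t''=t'''+t_0$ by two inequalities. Compare the two totals by an inequality $t+t_0\ge t'+t_0$. This is our system.

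Suppose that $y$ satisfies $\Pi$, and set $Y_i(K)=y(p_i(K))$. *Agree* is clear. If $\mathrm{err}_c(K)=0$, then $\Pi$ rejects the input described by $K$ and $c$. So $c_l\ne y(p_l(K))$ for some $l$, and *Require* holds. The tables $t_1,t_2,t_3,t_+,t_-$ are submodular by $(*)$, and partial sums of submodular tables are submodular. All values have a polynomial bound $B$ that does not depend on $y$. Finally, $\pi_X(K)=\kappa$ when $|K|=n$, so (1) says that $Y_1(K)\ge1$ or $Y_1(K)\le0$, which is true.

Conversely, take an $\varepsilon$-solution that satisfies (1) up to $\varepsilon$. Every fixed table is within $(|X|+1)\varepsilon$ of its intended value, and $t_i(K)$ is within $|X|\varepsilon$ of $t_i(K\cap X_i)$. Each sum accumulates polynomially many errors. Hence there are real functions $y_1,y_2,y_3$ of an address for which *Agree*, *Require* and *Read* hold up to $\xi\varepsilon$ with $y_i(p_i(K))$ in place of $Y_i$. Here $\xi$ is a polynomially bounded integer computed from the system.

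*Agree*, applied with three equal addresses, gives $|y_i(p)-y_1(p)|\le\xi\varepsilon$. Every address $p$ is $p_1(K)$ for some $K$ of size $n$, since we can make up the size from $X_2$. So by (1) and *Read*, either $y_1(p)\ge1-(\xi+1)\varepsilon$ or $y_1(p)\le(\xi+1)\varepsilon$. Set $y(p)=1$ in the first case and $y(p)=0$ otherwise.

If $y$ fails at $(r,p_1,p_2,p_3)$, put $c_l=y(p_l)$, and let $K$ describe this input with its correct gate values. The left side of *Require* is then at most $3(2\xi+1)\varepsilon$, yet at least $1-\xi\varepsilon$. This is impossible for $\varepsilon=\varepsilon_0=1/(7\xi+4)$. Q.E.D.

## 4.3 TABLES INSIDE A POLYMATROID

We now fit all the tables into one polymatroid, as small perturbations of an explicit base function. Where the base has zero slack, submodularity becomes a condition on the tables. Elsewhere its slack is large enough to absorb them.

**Lemma 4.3.1.** *From $\Pi$ we can construct, in polynomial time:*

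- *a set $N_0$, disjoint subsets $X,Q_0\subseteq N_0$, and an element $u\in N_0\setminus(X\cup Q_0)$;*
- *a family $\mathcal S$ of non-empty subsets of $N_0$, with integer values $v(S)$;*
- *integers $\alpha,\beta,T$ and a rational $\varepsilon_1\in(0,1)$.*

*Here $0\le v(S)\le T$ and $|\alpha|,|\beta|\le T$, and both $T$ and $1/\varepsilon_1$ are polynomially bounded. Consider the conditions*
$$\begin{gathered}h(S)=v(S)\quad\text{for all }S\in\mathcal S,\\ h(K\cup Q_0)\ge\beta\ \text{ or }\ h(K\cup Q_0+u)\ge\alpha\quad\text{for all }K\subseteq X\text{ of size }n.\end{gathered}\tag{2}$$
*If $\Pi$ is satisfiable, some polymatroid with $h(N_0)\le T$ satisfies (2). Otherwise no polymatroid satisfies (2) up to error $\varepsilon_1$.*

*Proof.* Take the system of Lemma 4.2.2 and add the trivial inequality $t_-+t_+\ge t_++t_-$, which we call $\rho^*$.

**Corners.** For each inequality $\rho$, say $t_{j_1}+t_{j_2}\ge t_{j_3}+t_{j_4}$, introduce elements $\rho_0,\rho_1,\rho_2$. Its four *corners* are the sets
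$$\{\rho_0,\rho_1\},\quad\{\rho_0,\rho_2\},\quad\{\rho_0\},\quad\{\rho_0,\rho_1,\rho_2\},$$
and they are *labelled* $j_1,j_2,j_3,j_4$ respectively. The first two are the *middle* corners.

Let $C$ consist of $J$ and these new elements, and put $V=X\cup C$. A set $P\subseteq C$ with $P\cap J=\{j\}$ is also labelled $j$. No other subset of $C$ has a label. A *square of $\rho$* is a square $(S,\rho_1,\rho_2)$ with $S\cap C=\{\rho_0\}$.

**Links.** A *link* is a pair $w=(P,a)$ with $\emptyset\ne P\subseteq C$ and $a\in V\setminus P$. Its *steps* are the pairs $(S,S+a)$ with $S\subseteq V-a$ and $S\cap C=P$. We use the following set $W$ of links:

- $(\{j\},x)$, for each scope condition on $j$ and $x$;
- for each corner $P$ with label $j$, the link $(P,j)$, together with at most three links that lead from $\{j\}$ to $P+j$ by adding the elements of $P$ one at a time.

For every $(P,a)\in W$, the set $P+a$ meets $J$.

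For each $w\in W$ introduce two elements $w',w''$. Let $E$ be the set of all of them, and put $N_0=V\cup E$ and $F_0=\{w':w\in W\}$. For $F\subseteq E$, put $\ell_w(F)=|F\cap\{w',w''\}|-1$. Thus $\ell_w(F_0)=0$ for every $w$.

**The base function.** For $S\subseteq V$ and $w=(P,a)$, define
$$\begin{aligned}
d_w(S)&=-2|S|+[a\in S]+[a\in S\text{ and }(S-a)\cap C=P],\\
\psi(S)&=-2\tbinom{|S|}2+2\tbinom{|S\cap X|}2-[S\cap C\text{ is a middle corner}].
\end{aligned}$$

The function $d_w$ is unchanged along a step of $w$, and falls by at least 1 on every other addition of an element. Its slacks lie in $[-2,2]$. It is affine in $S\cap X$ when $S\cap C$ is fixed. It is also affine on the sets disjoint from $J$, where its last term vanishes.

The slack $\Delta_{ab}\psi(S)$ is 0 if $a,b\in X$, and 2 if exactly one of them is in $X$. If $a,b\in C$, it is at least 1 unless both $(S+a)\cap C$ and $(S+b)\cap C$ are middle corners. Two distinct middle corners that meet belong to the same inequality $\rho$. So the exceptions are exactly the squares of the inequalities, and there the slack is 0.

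For $S\subseteq V$ and $F\subseteq E$, put
$$\varphi(S\cup F)=M_2|S\cup F|+M_1\psi(S)+2B\sum_{w\in W}\ell_w(F)\,d_w(S)-2B\tbinom{|F|}2.$$
Here $M_1=4B(|W|+1)$, and $M_2$ is a polynomially bounded integer so large that adding any element raises $\varphi$ by at least $2B$. We have $\varphi(\emptyset)=0$. For every $F$, the slack $\Delta_{ab}\varphi(S\cup F)$ is as follows.

| | Case | Slack |
|---|---|---|
| (i) | $a,b\in X$ | $0$ |
| (ii) | $(S,a,b)$ is a square of an inequality | $0$ |
| (iii) | any other case with $a,b\in V$ | at least $M_1-4B\lvert W\rvert=4B$ |
| (iv) | $a\in V$, $b\in\{w',w''\}$, and $(S,S+a)$ is a step of $w$ | $0$ |
| (v) | any other case with $a\in V$, $b\in E$ | at least $2B$ |
| (vi) | $a,b\in E$ | $2B$ |

In cases (iv) and (v), with $b\in\{w',w''\}$, the slack equals $2B(d_w(S)-d_w(S+a))$.

**Prescribed values.** The family $\mathcal S$ has two kinds of member.

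- For each entry $t_j(K)=c$, it contains $S=K\cup\{j\}\cup F_0$, with $v(S)=\varphi(S)+c$.
- For each link $w=(P,a)$, it contains the sets $S=K\cup P'\cup F$, with $v(S)=\varphi(S)$. Here $P'$ is $P$ or $(P+a)\cap C$, the set $F$ is $F_0-w'$ or $F_0+w''$, and $K$ is $\emptyset$, $X$ or a singleton of $X$.

Put $Q_0=F_0+\rho^*_0$ and $u=\rho^*_1$. The corner $\{\rho_0^*\}$ carries $t_+$, and the corner $\{\rho^*_0,\rho^*_1\}$ carries $t_-$. Since every $\ell_w(F_0)$ is zero, the numbers
$$\beta=\varphi(K\cup Q_0)+1-\kappa,\qquad\alpha=\varphi(K\cup Q_0+u)-\kappa$$
are the same for all $K\subseteq X$ of size $n$. Take $T=\varphi(N_0)+B+n^2$.

**From tables to a polymatroid.** Take the solution in part 1 of Lemma 4.2.2. For $K\subseteq X$ and $P\subseteq C$ with label $j$, put $g(K\cup P\cup F_0)=t_j(K)$. Let $g$ be zero on all other sets, and put $h=\varphi+g$. Since $|g|\le B$, the function $h$ is monotone, with $h(\emptyset)=0$ and $h(N_0)\le T$. It satisfies (2) by construction and by (1).

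It remains to compare the slack of $g$ with the table above.

- In case (i) it is non-negative, because the tables are submodular.
- In case (ii) it is non-negative, because the inequalities hold.
- In case (iii) it is at least $-4B$.
- In cases (iv) and (v) it is either 0 or $\pm\big(g((S+a)\cup F_0)-g(S\cup F_0)\big)$. This is at least $-2B$, and it vanishes on the steps of every link.
- In case (vi) at most one of the four values of $g$ is non-zero, so the slack is at least $-B$.

Thus $h$ is submodular.

**From a polymatroid to tables.** Let $h$ satisfy (2) up to $\varepsilon$. Put $g=h-\varphi$ and $t_j(K)=g(K\cup\{j\}\cup F_0)$.

Fix a link $w$, with $P'$ and $F$ as in the second kind of prescription. By (i), the function $\tilde g(K)=g(K\cup P'\cup F)$ is submodular. It is within $\varepsilon$ of zero at $\emptyset$, at $X$ and at the singletons. Therefore
$$\tilde g(K)\le\tilde g(\emptyset)+\sum_{x\in K}\big(\tilde g(\{x\})-\tilde g(\emptyset)\big)\le(2|X|+1)\varepsilon.$$
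Also $\tilde g(K)\ge\tilde g(X)+\tilde g(\emptyset)-\tilde g(X\setminus K)$. So $|\tilde g|\le\varepsilon'$, where $\varepsilon'=(2|X|+3)\varepsilon$.

For a step $(S,S+a)$ of $w$, write $\partial(F)=g((S+a)\cup F)-g(S\cup F)$. Submodularity of $h$ and (iv) give
$$-2\varepsilon'\le\partial(F_0+w'')\le\partial(F_0)\le\partial(F_0-w')\le2\varepsilon'.$$
Hence the scope conditions hold up to $2\varepsilon'$.

A corner $P$ with label $j$ is joined to $\{j\}$ by at most four links, so
$$|g(K\cup P\cup F_0)-t_j(K)|\le8\varepsilon'.$$
By (ii), every inequality then holds up to $32\varepsilon'$. The entries hold up to $\varepsilon$, and the second line of (2) gives (1) up to $\varepsilon+8\varepsilon'$.

With $\varepsilon=\varepsilon_1=\varepsilon_0/(32(2|X|+3))$, part 2 of Lemma 4.2.2 shows that $\Pi$ is satisfiable. Q.E.D.

## 4.4 INSPECTIONS

A graph will only be able to test small integer thresholds, so we put (2) into that form.

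**Definition 4.4.1.** An *inspection* consists of a finite set $N$, non-empty families $\mathcal E$ and $\mathcal T$ of non-empty subsets with $N\in\mathcal T$, disjoint sets $X,Q,U\subseteq N$, and an integer $n\le|X|$. A polymatroid $h$ on $N$ *passes with error $\gamma$* if:

1. $|h(e)-1|\le\gamma$ for all $e\in\mathcal E$;
2. $h(S)\ge2-\gamma$ for all $S\in\mathcal T$;
3. for every $K\subseteq X$ of size $n$, either $h(K\cup Q)\ge2-\gamma$ or $h(K\cup Q\cup U)\ge3-\gamma$. ■

**Theorem 4.4.2.** *From $\Pi$ we can construct, in polynomial time, an inspection and a rational $\gamma\in(0,1)$ with $1/\gamma$ polynomially bounded, such that the following hold. If $\Pi$ is satisfiable, some polymatroid with all singleton values at most $1/2$ passes with error 0. Otherwise no polymatroid passes with error $\gamma$.*

*Proof.* Start from Lemma 4.3.1 and put $D=2T$. Form $N$ by adding to $N_0$ a set $Z=\mathbb Z/D\mathbb Z$ and a further set $Z'$ of $3D$ elements. Write $Z'_i$ for the first $i$ elements of $Z'$, and set $v(\{z'\})=1$ for $z'\in Z'$.

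The family $\mathcal E$ contains $Z$ and every set $S\cup I$, where $S$ is a member of $\mathcal S$ or a singleton of $Z'$, and $I\subseteq Z$ is a cyclic interval of length $D-v(S)$. The family $\mathcal T$ contains $N$ and the sets $S\cup Z'_{D-v(S)}\cup Z$ for $S\in\mathcal S$. Finally, put
$$Q=Q_0\cup Z'_{D-\beta}\cup Z,\qquad U=\big(Z'_{2D-\alpha}\setminus Z'_{D-\beta}\big)+u.$$
This makes sense because $0\le D-\beta\le2D-\alpha\le3D$.

Suppose that $h_0$ satisfies (2) and $h_0(N_0)\le T$. Then
$$h(A)=\big(h_0(A\cap N_0)+|A\setminus N_0|\big)/D$$
passes with error 0, and its singleton values are at most $1/2$.

Conversely, let $h$ pass with error $\gamma$, and put $h_0=D\cdot h(\,\cdot\mid Z)$. Since $h(Z)\ge1-\gamma$, Lemma 3.1.1 gives $h_0(S)\le v(S)+2D\gamma$ for the members of $\mathcal S$ and the singletons of $Z'$. In particular $h_0(Z'_i)\le i+6D^2\gamma$. Since also $h(Z)\le1+\gamma$, for $A\subseteq N_0$ we have
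$$h(A\cup Z'_i\cup Z)\ge j-\gamma\quad\Longrightarrow\quad h_0(A)\ge(j-1)D-i-8D^2\gamma.$$
Apply this with $(j,i)$ equal to $(2,D-v(S))$, $(2,D-\beta)$ and $(3,2D-\alpha)$. It shows that the restriction of $h_0$ to $N_0$ satisfies (2) up to $8D^2\gamma$. Take $\gamma=\varepsilon_1/(8D^2)$. Q.E.D.

# 5 OVER THE RIDGE

*Strait is the gate, and narrow is the way.*

— Matthew 7:14

## 5.1 THE WIDTH OF A GRAPH

**Theorem 5.1.1.** SubWidth *is* NEXP-*complete for graphs. More precisely, from $\Pi$ we can construct in polynomial time a graph $G$, an integer $k$ and a rational $\eta>0$, with $k$ and $1/\eta$ polynomially bounded, such that*
$$\operatorname{subw}(G)\ge k\ \text{ if }\Pi\text{ is satisfiable},\qquad\operatorname{subw}(G)<k-\eta\ \text{ otherwise}.$$

*Proof.* Membership is Proposition 3.2.1. For hardness, take the inspection of Theorem 4.4.2.

The graph will have two large cliques, and a tree decomposition must sweep from one to the other. We add *ballast* vertices so that the bags are heaviest at two consecutive moves of the sweep. The sweep can cross this ridge cheaply only at certain passes, and each pass performs one test of the inspection.

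Lower bounds on a polymatroid are tested directly. The upper bounds $h(e)\le1$ need a further gadget, since our edges have only two vertices. We attach it to the members of a subfamily $\mathcal F\subseteq\mathcal E$. In this chapter $\mathcal F=\mathcal E$; in the next, $\mathcal F=\emptyset$.

**Indices.** The sweep is governed by a set $\Omega$ of *indices*. Each index $i$ *holds* a set $\operatorname{hold}(i)\subseteq N$, and some indices have a *quota*.

| Index | Holds | Quota |
|---|---|---|
| $\sigma_e$, for $e\in\mathcal E$ | $e$ | 1 |
| $\sigma_S$, for $S\in\mathcal T$ | $S$ | 2 |
| $\tau_e$, for $e\in\mathcal F$ | $\emptyset$ | 1 |
| $\sigma_*$ | $Q$ | 2 |
| $\hat x$, for $x\in X$ | $\{x\}$ | none |
| $d_0$ | $U$ | none |
| $d_1$, $d_2$, and a set $Y$ of $n+1$ fillers | $\emptyset$ | none |

The indices with quotas are the *selectors*, and they form a set $\Sigma$. All selectors except $\sigma_*$ are *plain*. The indices $d_0$ and $d_1$ are *light*. For $A\subseteq\Omega$, let $\operatorname{hold}(A)$ be the union of the sets held by its members, and let $\theta(A)$ be the sum of their quotas.

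Put $m=n+3$, $P=1+\theta(\Omega)$ and $\Gamma=2|N|+|\mathcal E|$. Define
$$\begin{aligned}
q(A)&=(|A\cap\Sigma|-1)^2+[\sigma_*\in A]\big(|A\cap Y|+[d_1\notin A]\big)+|A\cap(\Sigma-\sigma_*)|\cdot|A\cap\{d_0,d_1\}|,\\
f(A)&=-M(|A|-m)(|A|-m+1)+(P-1)(|A|-m+1)+2Pq(A)-\theta(A).
\end{aligned}$$
The penalty $q$ is a non-negative integer. The function $f$ is a quadratic polynomial in the indicators of the indices, so we can write
$$f(A)=f_\emptyset+\sum_{i\in A}f_i+\sum_{\{i,j\}\subseteq A}f_{ij}.$$
Choose a polynomially bounded integer $M$ so large that every $f_{ij}\le-1$, and so that $f(A)\le-\Gamma-1$ whenever $|A|\notin\{m-1,m\}$. This is possible because the first term contributes $-2M$ to each $f_{ij}$, and is at most $-2M$ on those sets.

**The graph.** The *weight* $\|\cdot\|$ of a set of ballast vertices is half its size. Introduce disjoint blocks of ballast: $L_i$ for $i\in\Omega$, and $R_p$ for $p\subseteq\Omega$ of size one or two. Their weights are
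$$\|L_i\|=M'-P[i\text{ is light}],\qquad\|R_{\{i\}}\|=\|L_i\|-f_i,\qquad\|R_{\{i,j\}}\|=-f_{ij},$$
where the polynomially bounded integer $M'$ makes all of them positive.

For each $e\in\mathcal F$, introduce a vertex $s_e$ and a fresh copy $e'$ of the set $e$. The edges of $G$ are those needed to make the following sets cliques:

- $L=N\cup\bigcup_iL_i$ and $R=\bigcup_pR_p$;
- $L_i\cup\operatorname{hold}(i)\cup\bigcup_{p\ni i}R_p$, for each $i\in\Omega$;
- $e+s_e$, $\ e'+s_e$ and $e'\cup R_{\{\tau_e\}}$, for each $e\in\mathcal F$.

An ordering of $\Omega$ removes its indices one at a time. Call $(A,i)$ a *move* if $i$ is removed when the remaining set is $A$, so that $i\in A$. The ballast of the move is
$$\operatorname{bal}(A,i)=\bigcup_{j\in A}L_j\ \cup\bigcup_{p\not\subseteq A-i}R_p.$$
Put $k=M'+\|R\|-f_\emptyset$. Then
$$\begin{aligned}\|\operatorname{bal}(A,i)\|&=\|L_i\|+\|R\|+\sum_{j\in A-i}\big(\|L_j\|-\|R_{\{j\}}\|\big)-\sum_{\{j,l\}\subseteq A-i}\|R_{\{j,l\}}\|\\&=k+f(A-i)-P[i\text{ is light}].\end{aligned}$$

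Every ordering has two *critical* moves, $(A_0,i_1)$ and $(A_1,i_2)$. Here $A_1=A_0-i_1$ has size $m$, and $A_2=A_1-i_2$ has size $m-1$. Their ballast weights are
$$\|\operatorname{bal}(A_0,i_1)\|=k-1-\theta(A_1)+2Pq(A_1)+P[i_1\text{ is not light}],\tag{3}$$
$$\|\operatorname{bal}(A_1,i_2)\|=k-\theta(A_2)+2Pq(A_2)-P[i_2\text{ is light}].\tag{4}$$
Every other move has ballast weight at most $k-\Gamma-1$.

**Lemma 5.1.2.** *Suppose that $h_0$ passes the inspection with error 0 and has singleton values at most $1/2$. Then $h_0$ extends to an edge-dominated polymatroid $h$ on $G$, with $h$-width at least $k$, in which ballast contributes exactly its weight.*

*Proof.* Let an element of $N$, and each copy of it, stand for that element. Let $s_e$ stand for all of $e$. Define $h(A)$ to be the weight of the ballast in $A$, plus the value of $h_0$ on everything for which the other vertices of $A$ stand. This is a polymatroid. An edge containing $s_e$ has value $h_0(e)=1$. Every other edge joins two vertices of value at most $1/2$. So $h$ is edge-dominated.

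Take any tree decomposition. Consider the path from a node whose bag contains $L$ to a node whose bag contains $R$. A subset of $L$ lies in the bags of an initial segment of this path, and a subset of $R$ in those of a final segment. If their union is a clique, the segments meet: take a node containing the union, and then the nearest node to it on the path.

Let the *time* of $i$ be the first node of the path whose bag contains $\bigcup_{p\ni i}R_p$. By the preceding paragraph, $L_i\cup\operatorname{hold}(i)$ lies in every bag up to and including that node. Order $\Omega$ by time, breaking ties arbitrarily. For each move $(A,i)$, the bag at the time of $i$ then contains $\operatorname{bal}(A,i)\cup\operatorname{hold}(A)$.

Suppose that the bags of both critical moves have value below $k$. By (3), (4) and the choice of $P$, the index $i_1$ is light and $q(A_1)=q(A_2)=0$. So $A_1$ and $A_2$ contain the same single selector $\sigma$.

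If $\sigma$ is plain, then $A_1$ contains no light index. If $\sigma=\sigma_*$, then $d_1\in A_2$, which forces $i_1=d_0$. In either case $i_2$ is not light. The two critical moves therefore have ballast weights $k-\theta(\{\sigma\})-1$ and $k-\theta(\{\sigma\})$. There are three cases.

*The selector is $\sigma_e$ or $\sigma_S$.* The second critical bag contains $\operatorname{hold}(\sigma)$, whose value is at least the quota. That bag has value at least $k$.

*The selector is $\tau_e$.* Consider the subtrees of nodes containing $e$, $\{s_e\}$, $e'$ and $R_{\{\tau_e\}}$ respectively. Consecutive ones meet, by Fact 2.1.3. Their union contains both ends of the path, and hence the whole path. So the second critical bag contains one of these four sets. The first three have value 1. The fourth has weight at least 1, and is disjoint from $\operatorname{bal}(A_1,i_2)$ because $\tau_e\in A_2$. Again the bag has value at least $k$.

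*The selector is $\sigma_*$.* Then $A_1$ contains neither $d_0$ nor a filler. As $|A_1|=n+3$, it contains at least $n$ indices $\hat x$. Let $K$ consist of $n$ of the corresponding elements. The first critical bag has value at least $k-3+h_0(K\cup Q\cup U)$, and the second at least $k-2+h_0(K\cup Q)$. One of these is at least $k$.

Each case is a contradiction. Q.E.D.

**Lemma 5.1.3.** *Let $0<\eta<1$, and let $h$ be an edge-dominated polymatroid on $G$ with $h$-width at least $k-\eta$. Then $h(e)\ge1-\eta$ for $e\in\mathcal E$, and $h(\{s_e\})\ge1-\eta$ for $e\in\mathcal F$. Conditions 2 and 3 of Definition 4.4.1 hold with error $\eta$.*

*Proof.* Given an ordering of $\Omega$, assign to the move $(A,i)$ the bag
$$\operatorname{bal}(A,i)\cup\operatorname{hold}(A)\cup\{s_e:\tau_e\in A\},$$
and add $e'$ if $i=\tau_e$. Each vertex lies in consecutive bags. The first bag contains $L$, since $N\in\mathcal T$, and it contains every $s_e$. The last contains $R$. Each remaining defining clique lies in the bag of the move that removes its index. So these bags form a tree decomposition whose tree is a path.

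Every ballast block has a perfect matching, so the value of $h$ on a union of blocks is at most its weight. A bag has at most $\Gamma$ other vertices, each of value at most 1. Thus every non-critical bag has value at most $k-1$, and a critical bag must have value at least $k-\eta$.

For a plain selector $\sigma$, choose an ordering with
$$A_1=\{\sigma,d_2\}\cup Y,\qquad i_1=d_1,\qquad i_2=d_2.$$
Both penalties vanish, so by (3) and (4) the critical bags have ballast weight at most $k-\theta(\{\sigma\})$. Apart from ballast, each consists of $\operatorname{hold}(\sigma)$, or of $\{s_e\}$ if $\sigma=\tau_e$. That set therefore has value at least $\theta(\{\sigma\})-\eta$.

For $K\subseteq X$ of size $n$, choose an ordering with
$$A_1=\{\sigma_*,d_1,d_2\}\cup\{\hat x:x\in K\},\qquad i_1=d_0,\qquad i_2=d_2.$$
The first critical bag consists of $K\cup Q\cup U$ and ballast of weight $k-3$. The second consists of $K\cup Q$ and ballast of weight $k-2$. This gives condition 3. Q.E.D.

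We can now finish. Take $\mathcal F=\mathcal E$ and $\eta=\gamma/|N|$. If $\Pi$ is satisfiable, Lemma 5.1.2 gives $\operatorname{subw}(G)\ge k$.

Conversely, suppose that $h$ witnesses $\operatorname{subw}(G)\ge k-\eta$. For $a\in e\in\mathcal E$, the pair $\{a,s_e\}$ is an edge, and $h(\{s_e\})\ge1-\eta$ by Lemma 5.1.3. So $h(\{a\}\mid\{s_e\})\le\eta$, and
$$h(e)\le h(\{s_e\})+\sum_{a\in e}h(\{a\}\mid\{s_e\})\le1+\gamma.$$
Together with Lemma 5.1.3, this says that the restriction of $h$ to $N$ passes with error $\gamma$. Hence $\Pi$ is satisfiable.

The instance $(G,k-\eta)$ is the required reduction. Q.E.D.

**Corollary 5.1.4.** *The following hold even for graphs.*

1. SubWidth *can be decided in time $2^{\mathrm{poly}}$ if and only if* EXP = NEXP.
2. SubWidth *is in neither* NP *nor* coNP.
3. *Submodular width has no fully polynomial approximation scheme.*

*Proof.* The first claim is immediate from completeness. For the second, NP ≠ NEXP by the nondeterministic time hierarchy theorem. Moreover, NEXP ⊆ coNP would give NEXP ⊆ coNP ⊆ coNEXP ⊆ NP. For the third, the relative gap $\eta/k$ is inverse polynomial, so such a scheme would put NEXP inside P. Q.E.D.

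## 5.2 DISCUSSION

The need for two critical moves explains why the class is NEXP. A single critical bag imposes a linear condition on the polymatroid. Two bags impose a disjunction, and here there is one for each address of the computation table. The polymatroid must choose a side of each, and those choices spell out the function $y$.

The gap cannot be widened very far. For graphs the submodular width lies between $(\operatorname{tw}+1)/2$ and $\operatorname{tw}+1$, so it can be approximated within a factor of 2 in exponential time.

# 6 A FIXED THRESHOLD

*Though she be but little, she is fierce.*

— Shakespeare, A Midsummer Night's Dream

The threshold in Theorem 5.1.1 grows with the input. With larger edges we can shrink the whole construction until it fits under a constant.

## 6.1 HYPERGRAPHS OF SMALL WIDTH

**Theorem 6.1.1.** *For every fixed rational $\omega>2$, deciding whether a hypergraph $H$ has $\operatorname{subw}(H)>\omega$ is* NEXP-*complete. Equivalently, deciding whether $\operatorname{subw}(H)\le\omega$ is* coNEXP-*complete.*

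*Proof.* Membership is again Proposition 3.2.1. For hardness, build $G$ and $k$ as in Chapter 5, with $\mathcal F=\emptyset$, and put $\eta=\gamma$. The vertex set of $G$ is now $L\cup R$.

**Capacities.** Fix $e_0\in\mathcal E$. Call the decomposition used for $\sigma_{e_0}$ in Lemma 5.1.3 the *reference decomposition*. We list some cliques $S$ of $G$, each with a positive integer *capacity* $c(S)$.

- Every edge of $G$ and every member of $\mathcal E$ has capacity 1.
- For each bag $\chi$ of the reference decomposition, $\chi\cap R$ has capacity equal to its weight.
- For each such bag, $\chi\cap L$ has capacity equal to the weight of its ballast, plus 1 if $\chi$ is critical and plus $|N|$ if it is not.

If a set is listed more than once, we keep every listing. A polymatroid *respects* the capacities if $h(S)\le c(S)$ throughout the list. Three things hold.

(a) Every reference bag is the union of two listed sets of total capacity at most $k$. Indeed, the critical bags have ballast weight at most $k-1$, and the others at most $k-\Gamma-1$.

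(b) If $\Pi$ is satisfiable, the polymatroid of Lemma 5.1.2 respects the capacities and gives $G$ width at least $k$. Here we use $h(e_0)=1$ and $h(N)\le|N|$.

(c) If a polymatroid respects the capacities and gives $G$ width at least $k-\eta$, then $\Pi$ is satisfiable. This follows from Lemma 5.1.3, because the bounds $h(e)\le1$ for $e\in\mathcal E$ are now on the list.

**The hypergraph.** Put $\mu=(\omega+2)/(\omega-2)$. Choose polynomially bounded integers $\Lambda$ and $D$ such that $\omega D$ is an integer and
$$\Lambda>\frac{\mu k+1}{\eta},\qquad D>\Lambda\max_Sc(S),\qquad\frac{(\omega-2)D}{2}\ge\Lambda k.$$
Put $z=\omega D-\Lambda k+1$, so that $z\ge(\omega+2)D/2>D$.

The vertices of $H$ are those of $G$ together with $Z=\mathbb Z/z\mathbb Z$. Its edges are:

- all pairs in $Z$, and all cyclic intervals of length $D$;
- the sets $S\cup I$, where $S$ is listed and $I$ is a cyclic interval of length $D-\Lambda c(S)$.

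Two vertices of $G$ share an edge of $H$ exactly when they are adjacent in $G$. A vertex of $Z$ shares an edge with every other vertex.

Suppose that $\Pi$ is satisfiable, and take $h$ from (b). The polymatroid
$$A\mapsto\big(\Lambda h(A\setminus Z)+|A\cap Z|\big)/D$$
is edge-dominated on $H$. In any tree decomposition of $H$, consider the subtree of nodes whose bags contain $Z$. Every edge of $G$ forms a clique with $Z$, so deleting $Z$ from those bags leaves a tree decomposition of $G$. One of them thus has value at least $(\Lambda k+z)/D=\omega+1/D$. Hence $\operatorname{subw}(H)>\omega$.

Conversely, suppose that $\operatorname{subw}(H)\ge\omega$, and let $g$ be $D$ times a witnessing polymatroid. Lemma 3.1.1, applied to the empty set, gives $g(Z)\le z$. Write $g(Z)=z-\varepsilon$ with $\varepsilon\ge0$. Applied to a listed set, the same lemma gives
$$g(S\mid Z)\le D-\frac{D-\Lambda c(S)}{z}(z-\varepsilon)\le\Lambda c(S)+\frac{\varepsilon D}{z}.\tag{5}$$

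Adding $Z$ to every bag turns a tree decomposition of $G$ into one of $H$. So every tree decomposition of $G$ has a bag $\chi$ with
$$g(\chi\mid Z)\ge\omega D-g(Z)=\Lambda k-1+\varepsilon.\tag{6}$$
For the reference decomposition, (a), (5) and (6) yield
$$\Lambda k-1+\varepsilon\le\Lambda k+\frac{2\varepsilon D}{z}\le\Lambda k+\frac{4\varepsilon}{\omega+2}.$$
Therefore $\varepsilon\le\mu$.

By (5), we now have $g(S\mid Z)\le(\Lambda+\mu)c(S)$. So the polymatroid $g(\,\cdot\mid Z)/(\Lambda+\mu)$ respects the capacities. By (6), it gives $G$ width at least
$$\frac{\Lambda k-1}{\Lambda+\mu}=k-\frac{\mu k+1}{\Lambda+\mu}>k-\eta.$$
By (c), $\Pi$ is satisfiable. Q.E.D.

## 6.2 DISCUSSION

The proof gives $\operatorname{subw}(H)>\omega$ on satisfiable instances and $\operatorname{subw}(H)<\omega$ on the others, so it does not matter whether the threshold is strict. In particular there is, unconditionally, no polynomial-time algorithm that recognises hypergraphs of submodular width at most 3.

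The hypothesis $\omega>2$ is what bounds $\varepsilon$. A reference bag is covered by two listed sets, and each can gain up to $\varepsilon D/z$ from a deficit of $\varepsilon$ in the padding. The argument needs the combined gain to be smaller than the deficit.

# 7 CONCLUSION

*Our revels now are ended.*

— Shakespeare, The Tempest

Table 7.1 compares our results with what is known about other widths. The cost of letting an adversary choose the measure is a full exponential: the problem moves from NP to the nondeterministic exponential level.

| Problem | Complexity |
|---|---|
| $\operatorname{tw}(G)\le k$, with $k$ in the input | NP-complete [4] |
| Generalised or fractional hypertree width at most 2 | NP-complete [9] |
| $\operatorname{subw}(G)\le k$ for graphs, with $k$ in the input | coNEXP-complete (Theorem 5.1.1) |
| $\operatorname{subw}(H)\le\omega$, for fixed rational $\omega>2$ | coNEXP-complete (Theorem 6.1.1) |

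Table 7.1: Complexity of recognising small width.

## 7.1 OPEN PROBLEMS OF COMPLEXITY

Our argument does not reach the threshold 2 itself, or anything below it. The graphs of Chapter 5 are dense, and we do not know whether NEXP-hardness survives a bound on the degree. Finally, our gap is only inverse polynomial. It would be interesting to know whether approximating submodular width within some constant factor is NEXP-hard.
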